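\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OU}{\mathscr{L}}
\newcommand{\Qh}{\mathsf{Q}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\ah}{\bar{\mathbf{a}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[On generalized Gaussian free fields]{On the Markov property and the fluctuation tensor of generalized Gaussian free fields}
\author{Claude}
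\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Mourrat showed that the only Markovian generalized Gaussian free fields are the classical ones. We give a short proof, which consists of one conditional expectation and one integration by parts. We also reprove their expansion of the effective fluctuation tensor of stochastic homogenization without singular integrals, and find that it converges for every contrast $\tau<1$.
\end{abstract}

\maketitle

\section{Introduction}

On large scales, the corrector of a random conductance model is described by a Gaussian field $\Phi$ that solves
\begin{equation}\label{e.Phi}
-\nabla\cdot\ah\nabla\Phi=\nabla\cdot W\qquad\text{in }\R^d,\quad d\ge3,
\end{equation}
see \cite{MO,MN}. Here $\ah$ is the homogenized matrix and $W$ is a vector white noise with covariance matrix $\Qh$. Such a field is called a \emph{generalized} Gaussian free field (GFF). It is called \emph{classical} if its covariance is the Green function of $-\nabla\cdot\mathbf m\nabla$ for a constant symmetric positive-definite matrix $\mathbf m$.

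Gu and Mourrat \cite{GM} proved that the Markov property with respect to a single open set forces $\Phi$ to be classical. Our main purpose is to give a simpler proof of this theorem, which we do in Section~\ref{s.markov}. The original argument splits the Gaussian Hilbert space into three orthogonal parts and carries the splitting to the reproducing kernel space. It then computes the kernel of the inverse covariance $\LL$ from four derivatives of a Green function, and ends with an inductive lemma on matrices. We need none of these steps. Conditioning one random variable shows that $\LL g$ has compact support for a bump function $g$. Integrating against an exponential then shows that $\ah$ and $\Qh$ are proportional.

The second theorem of \cite{GM} expands $\Qh$ in powers of the contrast, and shows that non-classical fields do occur in homogenization. Its proof uses a weak $(1,1)$ estimate for a discrete singular integral, a transfer to the probability space, and Marcinkiewicz interpolation. In Section~\ref{s.homog} we replace these by an $\ell^2$ bound and the Gaussian logarithmic Sobolev inequality. The two sections are independent, and neither uses a result of \cite{GM}.

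\medskip

One remark on the statement is needed. In \cite[Theorem~2.1]{GM}, the open set $U$ is only required to differ from $\varnothing$ and $\R^d$. Dense sets such as $\R^d\setminus\{0\}$ must be excluded as well: they satisfy $U^c=\partial U$, so that every field is trivially Markovian with respect to them. This exclusion is implicit in \cite{GM}, where a test function is placed outside $\ov U$. We impose no other condition on $U$.

\section{Failure of the Markov property}\label{s.markov}

Let $d\ge3$, let $\ah$ and $\Qh$ be symmetric positive-definite matrices, and set
\[
A:=-\nabla\cdot\ah\nabla,\qquad B:=-\nabla\cdot\Qh\nabla.
\]
The solution of \eqref{e.Phi} is defined by $\Phi(f)=-W(\nabla A^{-1}f)$ for $f\in C_c^\infty(\R^d)$. By Plancherel's formula, it is the centered Gaussian field with covariance
\begin{equation}\label{e.cov}
\E[\Phi(f)\Phi(g)]=\int_{\R^d}\frac{k\cdot\Qh k}{(k\cdot\ah k)^2}\,\hat f(k)\,\ov{\hat g(k)}\,\frac{dk}{(2\pi)^d}.
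\end{equation}
For $O$ open, let $\F(O)$ be the $\sigma$-algebra generated by the null sets and the variables $\Phi(f)$, $f\in C_c^\infty(O)$. For $S$ closed, let $\F(S)$ be the intersection of the $\F(O)$ over open $O\supseteq S$. The field is \emph{Markovian with respect to} an open set $U$ if $\F(\ov U)$ and $\F(U^c)$ are conditionally independent given $\F(\partial U)$.

\begin{thm}[Gu and Mourrat]\label{t.markov}
Let $U\subseteq\R^d$ be open, and neither empty nor dense. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ is Markovian with respect to $U$;
\item[(ii)] $\ah$ and $\Qh$ are proportional;
\item[(iii)] $\Phi$ is a classical GFF.
\end{enumerate}
\end{thm}

The substance of the theorem is (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is read off from \eqref{e.cov}. The implication (iii)$\Rightarrow$(i) is well known and is quoted without proof in \cite{GM}; we include a proof in Subsection~\ref{ss.classical}.

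The link between the Markov property and locality of the inverse covariance is an old one, see \cite{Pitt,KM}. In particular, the variables $\Phi(\LL g)$ below form the \emph{dual field}, a standard tool of the subject \cite[Chapter~2]{Roz}. An example of Preiss and Koteck\'y \cite{PK} shows that the link can fail for rough fields. We take from \cite{GM} the observation that $\Phi$ is regular enough for a test function to be cut along $\partial U$. There are also general criteria for fields associated with Dirichlet forms \cite{Roc,Ooi}, but these require a maximum principle, which is not available here. Our use of exponentials is the easy half of Malgrange's criterion for the existence of compactly supported solutions \cite[Section~7.3]{Hor}.

\subsection{Proof that the Markov property forces proportionality}\label{ss.main}

We begin with two consequences of \eqref{e.cov}. First, splitting the integral at $|k|=1$ and using $d\ge3$ gives
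\[
\E[\Phi(f)^2]\le C\big(\|f\|_{L^1}^2+\|f\|_{L^2}^2\big).
\]
Hence $\Phi$ and \eqref{e.cov} extend to $L^1\cap L^2$. If $f\in L^1\cap L^2$ vanishes outside a closed set $S$, then $\Phi(f)$ is $\F(S)$-measurable. Indeed, for every open $O\supseteq S$, the function $f$ is a limit in $L^1\cap L^2$ of elements of $C_c^\infty(O)$.

Second, let $\Gamma(x)=c\,(x\cdot\Qh^{-1}x)^{1-d/2}$ be the Green function of $B$. For $g\in C_c^\infty(\R^d)$, set
\[
\LL g:=A^2(\Gamma*g),\qquad\text{so that}\qquad B\LL g=A^2g.
\]
The function $\LL g$ is smooth. Outside the support of $g$ it equals $(A^2\Gamma)*g$, so it is real-analytic there and is $O(|x|^{-d-2})$ at infinity. Thus $\LL g\in L^1\cap L^2$, its Fourier transform is $(k\cdot\ah k)^2\,\hat g(k)/(k\cdot\Qh k)$, and \eqref{e.cov} gives
\begin{equation}\label{e.dual}
\E[\Phi(\LL g)\,\Phi(f)]=\int gf\qquad(f\in L^1\cap L^2).
\end{equation}
Since the field is Gaussian, $\Phi(\LL g)$ is therefore independent of $\F(S)$ for every closed set $S$ disjoint from the support of $g$.

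\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)}]
Choose $g\in C_c^\infty$ with $\int g=1$, supported in a closed ball $D\subseteq U$, and let $u:=\LL g$.

\medskip

\noindent\emph{Step 1.} We show that $u$ vanishes outside $D$. The centered variable $\Phi(u)=\Phi(u\one_U)+\Phi(u\one_{U^c})$ is independent of $\F(U^c)$. The first summand is $\F(\ov U)$-measurable and the second is $\F(U^c)$-measurable. By the Markov property,
\[
0=\E[\Phi(u)\mid\F(U^c)]=\E[\Phi(u\one_U)\mid\F(\partial U)]+\Phi(u\one_{U^c}).
\]
So $\Phi(u\one_{U^c})$ is $\F(\partial U)$-measurable. It is therefore independent of $\Phi(\LL h)$ for every $h\in C_c^\infty(\R^d\setminus\ov U)$, and \eqref{e.dual} gives $\int hu=0$. Hence $u=0$ on the non-empty open set $\R^d\setminus\ov U$. By analyticity, $u=0$ on the connected set $\R^d\setminus D$.

\medskip

\noindent\emph{Step 2.} Since $u$ has compact support, we may integrate $Bu=A^2g$ by parts against $e^{z\cdot x}$, for any $z\in\mathbb C^d$. With the dot product extended bilinearly, this gives
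\[
-(z\cdot\Qh z)\int u(x)\,e^{z\cdot x}\,dx=(z\cdot\ah z)^2\int g(x)\,e^{z\cdot x}\,dx.
\]
Let $v_1,\dots,v_d$ be a basis of $\R^d$ that is orthonormal for $\Qh$ and orthogonal for $\ah$, and take $z=\varepsilon(v_j+iv_l)$ with $j\ne l$. Then $z\cdot\Qh z=0$, while the integral on the right tends to $1$ as $\varepsilon\to0$. For small $\varepsilon>0$ we get $z\cdot\ah z=0$, that is, $v_j\cdot\ah v_j=v_l\cdot\ah v_l$. Thus $\ah$ is a multiple of $\Qh$.
\end{proof}

\subsection{The classical case}\label{ss.classical}

The following is a form of Nelson's argument \cite{Nel}.

\begin{proof}[Proof of \textup{(iii)$\Rightarrow$(i)}]
Let $G=(-\nabla\cdot\mathbf m\nabla)^{-1}$ be the covariance operator. The homogeneous Sobolev space $H=\{h\in L^{2d/(d-2)}:\nabla h\in L^2\}$ is a Hilbert space for $(h,h'):=\int\nabla h\cdot\mathbf m\nabla h'$, and $(Gf,h)=\int fh$ for $f\in C_c^\infty$ and $h\in H$. In particular, $\Phi(f)\mapsto Gf$ preserves scalar products.

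Write $V:=\R^d\setminus\ov U$ and fix an open set $O\supseteq\partial U$. The orthogonal complement of $\{Gf:f\in C_c^\infty(O)\}$ is $N:=\{h\in H:h=0\text{ in }O\}$. Given $\F(O)$, the field is thus Gaussian with covariance $(PGf,PGg)$, where $P$ is the orthogonal projection onto $N$.

If $h\in N$, then $h\one_U$ equals $h$ on $U$ and $0$ on $V\cup O$. These two open sets cover $\R^d$, so $h\one_U\in N$, with gradient $\one_U\nabla h$. The same holds for $V$. Hence $N$ is the orthogonal sum of $\one_UN$ and $\one_VN$. For $f\in C_c^\infty(U\cup O)$ we have $Gf\perp\one_VN$, so $PGf\in\one_UN$. Likewise $PGg\in\one_VN$ for $g\in C_c^\infty(V\cup O)$, and then $(PGf,PGg)=0$. So $\F(U\cup O)$ and $\F(V\cup O)$ are independent given $\F(O)$. In particular,
\[
\E[XY\mid\F(O)]=\E[X\mid\F(O)]\;\E[Y\mid\F(O)]
\]
for bounded $X$ and $Y$ that are measurable for $\F(\ov U)$ and $\F(U^c)$ respectively. Now let $O$ decrease along the open neighborhoods of $\partial U$. Orthogonal projections onto a downward directed family of closed subspaces converge strongly to the projection onto their intersection. The identity therefore holds with $\F(\partial U)$ in place of $\F(O)$.
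\end{proof}

\section{Expansion of the effective fluctuation tensor}\label{s.homog}

Let $\B$ be the set of edges of $\Z^d$, $d\ge3$, let $\be_1,\dots,\be_d$ be the canonical basis, and let $e_k$ be the edge from $0$ to $\be_k$. We regard $\eta\in\R^d$ as the function on $\B$ equal to $\eta_k$ on edges of direction $k$. The discrete gradient is denoted by $\nabla$, and its adjoint by $\nabla^*$.

Let $(\zeta_e)_{e\in\B}$ be independent standard Gaussians, with expectation $\la\cdot\ra$. The conductances are
\[
\ba(e)=1+\tau\bb(e),\qquad\bb(e)=b(\zeta_e),\qquad0\le\tau<1,
\]
where $b\in C^1(\R)$, $|b|\le1$, $\beta:=\sup|b'|<\infty$ and $\la\bb(e)\ra=0$. We set $\bb'(e):=b'(\zeta_e)$ and $\sigma^2:=\la\bb(e)^2\ra$, and assume that the medium is random, that is, $\sigma>0$. The corrector $\phi_\eta$ is the stationary, centered, square-integrable solution of $\nabla^*\ba(\eta+\nabla\phi_\eta)=0$, see \cite{GO}.

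Let $\partial_e$ be the derivative in $\zeta_e$, and let $\OU=\sum_e\partial_e^*\partial_e$ be the Ornstein--Uhlenbeck operator. It multiplies a product of Hermite polynomials by its total degree. For stationary random fields $F,G$ on $\B$, we write
\[
\|F\|_p^p:=\sum_{k=1}^d\la|F(e_k)|^p\ra,\qquad
[F,G]_k:=\big\la(\bb'F)(e_k)\,(1+\OU)^{-1}(\bb'G)(e_k)\big\ra.
\]
The form $[\cdot,\cdot]_k$ is symmetric and bounded by $\beta^2\|F\|_2\|G\|_2$. The \emph{effective fluctuation tensor} is defined by
\begin{equation}\label{e.Q}
(\Qh_\xi)_{ij}=\tau^2\sum_{k=1}^d\big[(\be_i+\nabla\phi_{\be_i})(\xi+\nabla\phi_\xi),\,(\be_j+\nabla\phi_{\be_j})(\xi+\nabla\phi_\xi)\big]_k,
\end{equation}
where products are taken edge by edge. When $b$ also has a bounded second derivative, the scaling limit of $\phi_\xi$ solves \eqref{e.Phi} with $\Qh=\Qh_\xi$ and with $\ah$ a multiple of the identity \cite{MO,MN}. This is the motivation, but we will only use the definition \eqref{e.Q}. Finally, let
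\[
I:=\int_{[-\pi,\pi]^d}\frac{(1-\cos\theta_1)(1-\cos\theta_2)}{\big(\sum_k(1-\cos\theta_k)\big)^2}\,\frac{d\theta}{(2\pi)^d}>0.
\]

\begin{thm}\label{t.exp}
For every $\tau\in[0,1)$, $\xi\in\R^d$ and $i,j\in\{1,\dots,d\}$,
\[
(\Qh_\xi)_{ij}=\tau^2\sum_{l=0}^\infty c_{\xi,l,i,j}\,\tau^l,
\]
where the series converges absolutely and the coefficients are given by \eqref{e.c}. We have $c_{\xi,0,i,j}=\delta_{ij}\sigma^2\xi_i^2$, and for $i\ne j$,
\[
c_{\xi,1,i,j}=0,\qquad c_{\xi,2,i,j}=3\sigma^4I\,\xi_i\xi_j.
\]
If $\tau>0$ is small enough, then no $\Qh_\xi$ with $\xi\ne0$ is a multiple of the identity.
\end{thm}

This contains \cite[Theorem~3.1]{GM}, which gives convergence for small $\tau$. (Our value of $c_{\xi,2,i,j}$ is twice the one displayed in the proof there, because we also count the terms with $i$ and $j$ exchanged. This does not affect the statement in \cite{GM}.) We start from the same Neumann series as \cite{GM}; the main difference is in the proof of its convergence.

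\subsection{The series and its first coefficients}

In the Hilbert space of stationary fields with $\|F\|_2<\infty$, let $\Pi$ be the orthogonal projection onto $(\ker\nabla^*)^\perp$. It fixes $\nabla\phi_\eta$, and it annihilates $\eta$ and $\ba(\eta+\nabla\phi_\eta)$. Hence $(1+\tau\Pi\bb)(\eta+\nabla\phi_\eta)=\eta$. Since $\Pi\bb$ is a contraction,
\begin{equation}\label{e.neumann}
\eta+\nabla\phi_\eta=\sum_{n=0}^\infty\tau^nX_n^\eta,\qquad X_n^\eta:=(-\Pi\bb)^n\eta,
\end{equation}
with convergence for $\|\cdot\|_2$. We approximate $\Pi$ by the finite-range convolution operators
\[
T_m:=1-\Big(1-\frac{\nabla\nabla^*}{4d}\Big)^m.
\]
We have $0\le\nabla\nabla^*\le4d$, both on $\ell^2(\B)$ and on stationary fields. So $T_m$ is a contraction on both spaces, and $T_m\to\Pi$ strongly on the second by the spectral theorem.

\begin{lem}\label{l.moment}
For every $\rho>1$ there is $C=C(\rho,\beta,d)$ such that $\|X_n^\eta\|_4\le C\rho^n|\eta|$ for all $n$ and $\eta$. Moreover, $(-T_m\bb)^n\eta\to X_n^\eta$ for $\|\cdot\|_4$ as $m\to\infty$.
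\end{lem}

The lemma is proved in Subsection~\ref{ss.moment}.

\begin{proof}[Proof of Theorem~\ref{t.exp}]
\emph{Step 1.} Write $X_n^i:=X_n^{\be_i}$ and $Z_n^i:=\sum_{r=0}^nX_r^iX_{n-r}^\xi$. By Lemma~\ref{l.moment}, the series \eqref{e.neumann} converges absolutely for $\|\cdot\|_4$. We may therefore insert it into \eqref{e.Q}, which gives the expansion with
\begin{equation}\label{e.c}
c_{\xi,l,i,j}=\sum_{k=1}^d\sum_{n=0}^l[Z_n^i,Z_{l-n}^j]_k,\qquad|c_{\xi,l,i,j}|\le C(l+1)^3\rho^l|\xi|^2.
\end{equation}
By the second part of the lemma, each coefficient is also the limit of the explicit finite-dimensional Gaussian expectations obtained on replacing $\Pi$ by $T_m$. On edges of direction $k$, we have
\[
Z_0^i=\delta_{ik}\xi_k,\qquad Z_1^i=\delta_{ik}X_1^\xi+\xi_kX_1^i,\qquad Z_2^i=\delta_{ik}X_2^\xi+X_1^iX_1^\xi+\xi_kX_2^i.
\]

\medskip

\noindent\emph{Step 2.} We show that, for $i\ne j$,
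\begin{equation}\label{e.values}
[1,1]_k=\sigma^2,\qquad\la X_1^i(e_j)^2\ra=\sigma^2I,\qquad[X_1^i,X_1^i]_j=\tfrac12\sigma^4I.
\end{equation}
Expand $b=\sum_{n\ge1}\gamma_nh_n$ in normalized Hermite polynomials. Then $b'=\sum_n\sqrt n\,\gamma_nh_{n-1}$, so $[1,1]_k=\sum_n\gamma_n^2=\sigma^2$. This already gives the value of $c_{\xi,0,i,j}$.

The Fourier symbol of $T_m$ converges boundedly, almost everywhere, to the matrix $ww^*/|w|^2$, where $w_k=\exp(\sqrt{-1}\,\theta_k)-1$. By Plancherel's formula, $X_1^i(e_j)=\sum_et_e\bb(e)$, where $e$ runs over the edges of direction $i$ and the $t_e$ are deterministic with $\sum_et_e^2=I$. This gives the second identity. Expanding in the orthonormal functions $h_r(\zeta_e)h_{n-1}(\zeta_{e_j})$, we also get
\[
[X_1^i,X_1^i]_j=I\sum_{r,n\ge1}\gamma_r^2\gamma_n^2\,\frac{n}{r+n}=\tfrac12\sigma^4I,
\]
by symmetry in $r$ and $n$.

\medskip

\noindent\emph{Step 3.} Let $\Av_i$ denote integration over all the variables $\zeta_e$ of direction $i$. It commutes with $T_m$, hence with $\Pi$, and it commutes with $(1+\OU)^{-1}$. Thus
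\begin{equation}\label{e.rule}
[F,G]_k=[\Av_iF,G]_k\qquad\text{if }k\ne i\text{ and }\Av_iG=G.
\end{equation}
The field $X_1^i$ is centered and depends only on the variables of direction $i$, so $\Av_iX_1^i=0$. The field $\Av_i(\bb X_1^i)$ is then constant on edges of direction $i$ and zero on the others. It is annihilated by $\Pi$, so $\Av_iX_2^i=0$ as well.

Fix $i\ne j$, and consider the contribution of each $k$ to \eqref{e.c} for $l=1,2$. If $k\notin\{i,j\}$, the only term is $\xi_k^2[X_1^i,X_1^j]_k$, which vanishes by \eqref{e.rule}. If $k=j$, then $Z_0^i(e_j)=0$. Using \eqref{e.values}, \eqref{e.rule} and $X_1^\xi=\sum_r\xi_rX_1^r$, we find that the remaining terms are
\[
[Z_1^i,Z_0^j]_j=0,\qquad[Z_2^i,Z_0^j]_j=\sigma^4I\,\xi_i\xi_j,\qquad[Z_1^i,Z_1^j]_j=\tfrac12\sigma^4I\,\xi_i\xi_j.
\]
The case $k=i$ is symmetric, and we obtain the stated values.

\medskip

\noindent\emph{Step 4.} For the last assertion we may assume $|\xi|=1$, so that the remainders are uniform in $\xi$ by \eqref{e.c}. If the diagonal entries of $\Qh_\xi$ are equal, then $\xi_i^2=1/d+O(\tau)$ for all $i$. In that case $|(\Qh_\xi)_{12}|=3\sigma^4I\tau^4/d+O(\tau^5)$, which is non-zero for small $\tau>0$.
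\end{proof}

\subsection{Proof of the moment bound}\label{ss.moment}

Marahrens and Otto \cite{MaO} obtained moment bounds by combining a logarithmic Sobolev inequality with an $\ell^2$ estimate and stationarity. The method was applied to $\nabla\phi_\eta$ in \cite{BMN} and, in the form closest to ours, in \cite[Section~3]{BO}. We apply it to the Taylor coefficients of $\nabla\phi_\eta$.

Write $|\partial F|^2:=\sum_e(\partial_eF)^2$. Let $F\ge0$ be a non-zero $C^1$ function of finitely many $\zeta_e$, bounded together with its gradient. Gross's inequality \cite{Gross} states that $\la F^2\log(F^2/\la F^2\ra)\ra\le2\la|\partial F|^2\ra$. Jensen's inequality for $1/F$ under the density $F^2/\la F^2\ra$ shows that the left side is at least $\la F^2\ra\log(\la F^2\ra/\la F\ra^2)$. Hence
\begin{equation}\label{e.lsi}
\la F^2\ra\le\la F\ra^2\exp\big(2\la|\partial F|^2\ra/\la F^2\ra\big).
\end{equation}

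\begin{proof}[Proof of Lemma~\ref{l.moment}]
Fix $m$ and $p\in\{2,4\}$, and set
\[
Y_n:=(-T_m\bb)^n\eta,\qquad y_n:=\|Y_n\|_{2p},\qquad s_n:=\sum_{l<n}y_l.
\]
Each $Y_n(e)$ is a polynomial in finitely many values of $\bb$. By the Leibniz rule,
\[
\partial_eY_n(e')=-\sum_{l<n}K_{n-1-l}(e',e)\,\bb'(e)\,Y_l(e),
\]
where $K_r$ is the matrix of $(-T_m\bb)^rT_m$. For each realization, $K=K_r$ is a contraction of $\ell^2(\B)$, so its rows and columns have $\ell^2$ norm at most $1$. Jensen's inequality and stationarity give
\begin{align*}
\sum_k\Big\la\Big(\sum_eK(e_k,e)^2\,Y_l(e)^2\Big)^p\Big\ra
&\le\sum_{k,e}\la K(e_k,e)^2\,Y_l(e)^{2p}\ra\\
&=\sum_{k,e}\la K(e,e_k)^2\,Y_l(e_k)^{2p}\ra\le y_l^{2p}.
\end{align*}
By the triangle inequality, $\big\||\partial Y_n|\big\|_{2p}\le\beta s_n$.

Let $\varepsilon>0$, and suppose that $y_n>\varepsilon s_n$. The function $F:=\sum_kY_n(e_k)^p$ satisfies $\la F\ra=\|Y_n\|_p^p$ and $\la F^2\ra\ge y_n^{2p}$. By H\"older's inequality,
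\[
\la|\partial F|^2\ra\le dp^2\,y_n^{2p-2}(\beta s_n)^2\le dp^2\beta^2\varepsilon^{-2}\la F^2\ra.
\]
So \eqref{e.lsi} gives $y_n\le M\|Y_n\|_p$, with $M:=\exp(4d\beta^2/\varepsilon^2)$. In all cases, therefore, $y_n\le M\|Y_n\|_p+\varepsilon s_n$, and by induction on $n$,
\[
\|Y_n\|_{2p}\le M(1+\varepsilon)^n\max_{l\le n}\|Y_l\|_p.
\]
Starting from $\|Y_l\|_2\le|\eta|$, we take $p=2$ and then $p=4$ to get
\[
\|Y_n\|_4\le M(1+\varepsilon)^n|\eta|,\qquad\|Y_n\|_8\le M^2(1+\varepsilon)^{2n}|\eta|,
\]
uniformly in $m$. As $m\to\infty$, we have $Y_n\to X_n^\eta$ for $\|\cdot\|_2$, and hence for $\|\cdot\|_4$ by the second bound and H\"older's inequality. The first bound, with $\varepsilon=\rho-1$, passes to the limit.
\end{proof}

\end{document}
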